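# Twisted cup-products and critical points of closed 1-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a nontrivial product of $m$ cohomology classes of positive degree, with coefficients in non-archimedean flat bundles of nonzero total slope, forces a closed 1-form to have either $m$ critical points or a correspondingly large set of homoclinic cycles. The estimate is exact on a family of manifolds where it exceeds Farber's category $\operatorname{cat}(X,\xi)$ by an arbitrary amount.

## §1. Introduction

Consider the closed 1-forms $\omega$ representing a fixed nonzero class $\xi\in H^1(X;\mathbf R)$ on a closed connected manifold $X$. For integral $\xi$, Theorem 2.3 of Farber's note [F1] asserts that $\omega$ has at least $m-1$ critical points if there is a nontrivial $m$-fold cup-product with two factors annihilated by all Massey operations of $\xi$. A related estimate in [F3] uses flat line bundles whose monodromies are not Dirichlet units.

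These statements need an additional hypothesis, because every nonzero class contains a form with at most one critical point [F4], [FS1]. In [F4] Farber introduced a homotopy invariant $\operatorname{cat}(X,\xi)$. He proved that it bounds the number of critical points from below when $\omega$ has a gradient-like field without homoclinic cycles, and he recovered the Massey product estimate in this setting. Latschev [L] treated non-isolated critical points. Schütz [Sc] studied the least number $F(X,\xi)$ of critical points in the absence of homoclinic cycles.

The strongest cup-length estimates for $F(X,\xi)$ known to me are those of Farber and Schütz [FS2]. They need a factor with generic monodromy, and they are estimates for $\operatorname{cat}(X,\xi)$. Estimates in the spirit of [F3] were recovered in [F5], [FS3], but for larger invariants, which do not bound $F(X,\xi)$ from below.

Our Main Theorem 2.3 goes beyond these results in three respects.

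1. No factor has to be generic. The theorem contains the corrected theorem of [F1] and the bound on critical points given by the main theorem of [FS2]. In the absence of homoclinic cycles it also gives the Dirichlet unit estimate for integral classes, with one non-unit in place of two.
2. It passes the limit of any estimate obtained through $\operatorname{cat}(X,\xi)$. For each $m\ge2$ we construct a manifold with $\operatorname{cat}(X,\pm\xi)\le2$ on which it gives the exact value $F(X,\xi)=m$ (Theorem 3.2).
3. It allows homoclinic cycles. When there are too few critical points, [F4] and [L] produce one such cycle. We bound the dimension of the set which the cycles fill.

The proof pulls the factors of the product back by the flow, at widely separated times. This device comes from the cup-length arguments of Floer [Fl] and Hofer [H]; see also [AH]. Here the ultrametric inequality supplies the required bound on $\int\omega$.

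Valuations were used to detect Novikov homology by Papadima and Suciu [PS], following Bieri and Groves [BG]; see [LS] for bundles of higher rank. That idea corresponds to the case $m=1$ of our theorem.

## §2. Main Theorem

**2.1. Homoclinic classes.** Let $S=S(\omega)$ be the set of critical points (zeros) of $\omega$. We assume that it has finitely many connected components; otherwise its category is infinite. A smooth vector field $V$ is *gradient-like* if it vanishes on $S$ and $\omega(V)>0$ outside $S$. We impose no further condition near $S$, and we define $F(X,\xi)$ using these fields. Our lower bounds therefore apply also to the narrower class of fields in [F4].

A *connecting orbit* is a nonconstant orbit which tends to $S$ in both directions of time. Form the directed graph whose vertices are the components of $S$ and whose edges are the connecting orbits. A *homoclinic cycle* is a directed cycle in this graph, possibly a loop.

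The union in $X$ of the vertices and edges of a strongly connected component of the graph will be called a *homoclinic class*. If there are no homoclinic cycles, the homoclinic classes are the components of $S$.

We write $\dim$ for covering dimension. We write $\operatorname{cat}_X(Z)$ for the least number of open sets, null-homotopic in $X$, which cover $Z$.

**2.2. Slopes.** Let $K$ be a field with a non-archimedean absolute value. The norm of a vector or matrix is the largest absolute value of its entries.

**Definition.** A flat $K$-vector bundle with monodromy $\rho:\pi_1(X)\to GL_r(K)$ has *slope* $\lambda\in\mathbf R$ if, for some constant $C$,
$$\|\rho(g)\|\le C\exp(\lambda\,\xi(g))\qquad\text{for all } g\in\pi_1(X).\tag{1}$$

Slopes add under tensor products. A bundle defined over a trivially valued subfield has slope $0$. For integral $\xi$ and $a\in K^*$, the line bundle $a^\xi$ with monodromy $g\mapsto a^{\xi(g)}$ has slope $\log|a|$.

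**2.3. Theorem.** *Let $X$ be a closed connected manifold and $0\ne\xi\in H^1(X;\mathbf R)$. Let $E_1,\dots,E_m$ be flat $K$-vector bundles of slopes $\lambda_1,\dots,\lambda_m$. Suppose that classes $v_i\in H^{d_i}(X;E_i)$, where $d_i\ge d\ge1$, satisfy*
$$v_1\cup\dots\cup v_m\ne0,\qquad \lambda_1+\dots+\lambda_m\ne0.\tag{2}$$
*Let $\omega$ be a closed 1-form in $\xi$ as in 2.1, and let $H_1,\dots,H_k$ be the homoclinic classes of any gradient-like field $V$. Then*
$$\sum_{j=1}^k\operatorname{cat}_X(\overline{H_j})\ge m\qquad\text{and}\qquad\sum_{j=1}^k\Big(1+\Big\lfloor\frac{\dim H_j}{d}\Big\rfloor\Big)\ge m.\tag{3}$$
*In particular, if $V$ has no homoclinic cycles, then*
$$\#S(\omega)\ge\operatorname{cat}(S(\omega))\ge m.\tag{4}$$
*If the slopes have sum zero but do not all vanish, then (3) and (4) hold with $m-1$ in place of $m$.*

The last assertion follows by omitting a factor of nonzero slope. Inequality (4) follows from the first inequality in (3). We prove (3) in §5.

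**2.4. Massey products.** Let $\xi$ be integral, let $\mathbf k$ be a field, and put $\Lambda=\mathbf k[t]_{(t-1)}$. Consider the simplicial cochain complex of $X$ with coefficients in $\Lambda$ and monodromy $t^\xi$. Its $(t-1)$-adic spectral sequence starts from $H^*(X;\mathbf k)$, and its differentials are the Massey operations $\pm\langle v,\xi,\dots,\xi\rangle$ of [F1], [F2]. A class annihilated by all of them is a *$\xi$-survivor*.

**Corollary.** *Suppose that $v_1\cup\dots\cup v_m\neq0$, where $v_1,v_2$ are $\xi$-survivors and $v_3,\dots,v_m$ are classes of positive degree with coefficients in flat $\mathbf k$-vector bundles $E_i$. Then (3) and (4) hold with $m-1$ in place of $m$.*

*Proof.* The complex above is a direct sum of complexes $\Lambda$ and $\Lambda\xrightarrow{(t-1)^r}\Lambda$. Hence the survivors are exactly the classes which lift to its cohomology. Lift $v_1$ to a class $\tilde v_1$ with monodromy $t^\xi$. Using the automorphism $t\mapsto t^{-1}$ of $\Lambda$, lift $v_2$ to a class $\tilde v_2$ with monodromy $t^{-\xi}$. Both have positive degree, since $\xi\ne0$.

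The product $\tilde v_1\cup\tilde v_2\cup v_3\cup\dots\cup v_m$ lies in the free module $H^*(X;E_3\otimes\dots\otimes E_m)\otimes_{\mathbf k}\Lambda$ and is nonzero modulo $t-1$. It therefore remains nonzero over $K=\mathbf k(t)$. For the absolute value $|P|=\exp(\deg P)$ the slopes are $1,-1,0,\dots,0$. ∎

**2.5. Corollary.** *Let $v_1\cup\dots\cup v_m\ne0$, where $v_i\in H^{d_i}(X;L_i)$, $d_i>0$, and the $L_i$ are flat complex line bundles.*

*(a) Suppose that $\xi$ is integral and $L_i=a_i^\xi$. If $a_1\cdots a_m$ is not a Dirichlet unit, then (3) and (4) hold. If some $a_i$ is not a Dirichlet unit, they hold with $m-1$ in place of $m$.*

*(b) Suppose that $L_2,\dots,L_m$ are trivial and $L_1$ is transcendental in the sense of [FS2]: its monodromy factors through $\Gamma=\pi_1(X)/\ker\xi$ and embeds $\mathbf Q[\Gamma]$ in $\mathbf C$. Then (3) and (4) hold.*

*Proof.* A non-archimedean absolute value on a subfield extends to $\mathbf C$. If $a$ is not a Dirichlet unit, that is, not a unit of the ring of algebraic integers, then $\mathbf Q(a)$ has such an absolute value with $|a|\ne1$. This gives (a). For (b), put $|\sum n_gg|=\max_{n_g\ne0}\exp\xi(g)$ on $\mathbf Q[\Gamma]$. Then $L_1$ has slope $1$. ∎

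## §3. Examples

**3.1. Example.** On $\mathbf{RP}^n\#(S^1\times S^{n-1})$ there is a survivor $v$ of degree one with $v^n\ne0$ [F1, 3.2]. Suppose that a form in the class $\xi$ of the handle has a single critical point. By 2.4, for every gradient-like field the homoclinic class of this point has dimension at least $n-2$. For $n\ge4$ there are thus uncountably many homoclinic orbits.

**3.2. Comparison with the category.** By definition [F4], $\operatorname{cat}(X,\xi)\le k$ if for every $R>0$ there is an open cover $G_0,\dots,G_k$ with the following properties. The sets $G_1,\dots,G_k$ are null-homotopic in $X$. The inclusion of $G_0$ admits a homotopy with $\int\omega\le-R$ along the track of every point. Here $\omega$ is a fixed form in $\xi$.

**Theorem.** *For every $m\ge2$ there is a closed $4m$-dimensional manifold $X$ with $\pi_1(X)=\mathbf Z$ such that, for a generator $\xi\in H^1(X;\mathbf Z)$,*
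$$\operatorname{cat}(X,\xi)\le2,\qquad\operatorname{cat}(X,-\xi)\le2,\qquad F(X,\xi)=m.$$

We prove the inequality $F\le m$ in §4, and the rest in 3.3–3.6.

**3.3. The manifold.** We use a manifold version of the mapping torus of a squaring map; compare [F4, Example 3.4].

Put $n=m-1$, $D=4m$ and $Y=\mathbf{CP}^n$. Let $\varphi:Y\to Y$ square the homogeneous coordinates, so that $\varphi^*y=2y$ for the generator $y\in H^2(Y)$. Let $W$ be a closed tubular neighborhood of $Y$ in $\mathbf R^D$.

By general position, $\varphi$ is homotopic to an embedding $Y\to\operatorname{int}W-Y$. Its normal bundle is stably inverse to $TY$ and has rank greater than $2n$. It is therefore isomorphic to the normal bundle of $Y$. So $\varphi$ is realized, up to homotopy, by an embedding $h:W\to\operatorname{int}W-Y$. Set
$$N=W-\operatorname{int}hW,\qquad X=N/(w\sim h(w),\ w\in\partial W).$$
We regard $h(\partial W)$ as the bottom of $N$ and $\partial W$ as its top.

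Both $N$ and $\partial W$ are simply connected, so $\pi_1(X)=\mathbf Z$. Let $\xi$ be dual to $\partial W$, and choose $\omega\in\xi$ with a primitive $f$ on the universal cover $\tilde X$ such that the copies of $N$ are the sets $f^{-1}[j,j+1]$, $j\in\mathbf Z$.

**3.4. The lower bound.** For $q\le2n$, restriction from $W$ identifies both $H^q(N;\mathbf Q)$ and $H^q(\partial W;\mathbf Q)$ with $H^q(Y;\mathbf Q)$. In these degrees the Mayer–Vietoris sequence reads
$$H^q(X;a^\xi)\to H^q(Y;\mathbf Q)\xrightarrow{1-a\varphi^*}H^q(Y;\mathbf Q)\xrightarrow{\ \delta\ }H^{q+1}(X;a^\xi),$$
and $w\cup\xi=\pm\delta(w|_{\partial W})$ for $w\in H^q(X;a^\xi)$.

Taking $q=2$ and $a=1/2$, we find $v\in H^2(X;2^{-\xi})$ which restricts to $y$. For $q=2n$ and $a=2^{-n}$ the map $\delta$ is injective. Thus $v^n\cup\xi\ne0$. For the 2-adic absolute value on $\mathbf Q$, this product of $m$ classes has total slope $n\log2$. Theorem 2.3 gives $F(X,\xi)\ge m$.

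**3.5. Lemma.** *Let $P_-$ and $P_+$ be the homotopy fibers of the inclusions of $B_-=\{f\le0\}$ and $B_+=\{f\ge0\}$ in $\tilde X$. Put $P=P_-\times P_+$ and $\Omega=\Omega\tilde X$. Then the join $P*\Omega$ is $(D-1)$-connected.*

*Proof.* The groups $H_*(N,h\partial W)=H_*(W,hW)$ are finite 2-groups. By duality, so are the groups $H_*(N,\partial W)$. Hence
$$H_*(\tilde X,B_\pm;\mathbf F)=0\quad\text{for every field }\mathbf F\text{ of characteristic}\ne2.\tag{5}$$

For $0<q<D-1$, the Mayer–Vietoris sequence in $S^D$ and Alexander duality give a natural isomorphism
$$H_q(W-\operatorname{int}h^rW)\cong H_q(W)\oplus\tilde H^{D-1-q}(h^rW).$$
The map $h$ is zero on reduced homology and cohomology modulo 2. So the inclusion of $hW-\operatorname{int}h^rW$ in $W-\operatorname{int}h^{r+1}W$ is zero on $H_q(\,\cdot\,;\mathbf F_2)$. Copies of these sets exhaust $\tilde X$, and therefore
$$H_q(\tilde X;\mathbf F_2)=0\qquad\text{for }0<q<D-1.\tag{6}$$

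Since $\tilde X$ is simply connected, the Serre spectral sequence identifies the first nonzero group $\tilde H_q$ of the homotopy fiber of $B\subset\tilde X$, over a field, with $H_{q+1}(\tilde X,B)$. By (5), $P$ is acyclic in characteristic different from 2. The spaces $B_\pm$ are simply connected, so (6) gives $\tilde H_q(P;\mathbf F_2)=0$ for $q<2$. It also gives $\tilde H_q(\Omega;\mathbf F_2)=0$ for $q<D-2$.

By the Künneth formula, $\tilde H_q(P*\Omega;\mathbf F)=0$ for all $q\le D$ and all fields $\mathbf F$. Hence the reduced integral homology vanishes for $q\le D-1$. The join is simply connected, and the Hurewicz theorem applies. ∎

**3.6. The category is at most two.** We use Schwarz's fiberwise join [Sw]. Triangulate $X$ so that $f$ varies by less than $1/4$ on each lifted simplex. Give a vertex color 1 if $f\in[1/4,3/4]$ modulo 1 there, and color 2 otherwise. The union of the closed simplices having a vertex of color $i$ misses a level of $f$ modulo 1. It therefore has a lift $s_i$ to $\tilde X$.

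Fix $o\in\tilde X$ and $R>0$. By induction on $q$ we construct, over the $q$-skeleton, a partition of unity $a_0+a_1+a_2=1$ and the following continuous families of paths:

- where $a_0(x)>0$, two paths $\gamma_\pm(x)$ starting at $x$, with $\pm\int_{\gamma_\pm(x)}\omega\ge R+2(D-q)$;
- where $a_i(x)>0$, for $i=1,2$, a path in $\tilde X$ from $s_i(x)$ to $o$.

For $i=1,2$ we require $a_i$ to vanish on simplices with no vertex of color $i$.

Take a $q$-simplex $\sigma$ and identify it with one of its lifts. Put
$$R'=R+2(D-q+1),\qquad c_-=\lceil\max_\sigma f-R'\rceil,\qquad c_+=\lfloor\min_\sigma f+R'\rfloor.$$
Over $\sigma$ consider the fibration of pairs of paths from $x$ to $\{f\le c_-\}$ and to $\{f\ge c_+\}$. For each color $i$ occurring in $\sigma$, consider also the fibration of paths from $s_i(x)$ to $o$.

The data already chosen form a section over $\partial\sigma$ of the fiberwise join of these fibrations. Its fiber is $P*\Omega$ or $P*\Omega*\Omega$, so the section extends over $\sigma$ by Lemma 3.5. The new paths satisfy $\pm\int_{\gamma_\pm}\omega\ge R'-2$. This completes the induction.

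The sets $G_i=\{a_i>0\}$ now show that $\operatorname{cat}(X,\pm\xi)\le2$.

**3.7. Remark.** *The restrictions on the coefficients in Theorem 2.3 cannot be dropped.*

Let $\Sigma$ be a Riemann surface of genus greater than one carrying a holomorphic form $\eta$ with a single zero, and let $\omega=\operatorname{Re}\eta$. Take the straight-line flow of $\eta$ in a direction on which $\omega$ is positive and which has no saddle connections, and slow it down at the zero. It is gradient-like and has no homoclinic orbits. For a line bundle $L$ of nonzero slope, Poincaré duality gives $u\in H^1(\Sigma;L)$ and $u'\in H^1(\Sigma;L^*)$ with $u\cup u'\ne0$. So the bound $m-1$ is optimal for total slope zero.

The product flow on $\Sigma^r$ also has one zero and no homoclinic orbits. The class $u\times\dots\times u$ has nonzero slope, and its product with the $r$ pullbacks of $u'$ is nontrivial. So one cannot admit factors whose bundles have no slope.

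Finally, the mapping torus of a hyperbolic automorphism of $T^2$ has $H^1(X;a^\xi)\neq0$ for a real $a$ with $|a|\ne1$, although it fibers over the circle. So the absolute value must be non-archimedean.

## §4. Colliding critical points

We now prove that $F(X,\xi)\le m=n+1$ for the manifold of 3.3. We construct a Morse form with $2n$ critical points and collide $n-1$ pairs of them. The collision follows Takens [T], but we must also keep track of the orbits.

**4.1. A Morse form.** Join $hW$ by a tube to a thin tubular neighborhood of $Y$ disjoint from it. Let $W'\subset\operatorname{int}W$ be a regular neighborhood of the result. Then $W'$ is obtained from $hW$ by attaching handles of indices $2,4,\dots,2n$, all lying over the interior of a closed disk $\Delta\subset h(\partial W)$.

The cobordism $W-\operatorname{int}W'$ and its two ends are simply connected. Its homology relative to $\partial W'$ is $H_*(W,W')$. Since $W'\simeq Y\vee Y$ and one summand maps to $W$ by a homotopy equivalence, this homology is $\mathbf Z$ in degrees $3,5,\dots,2n+1$ and zero otherwise.

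By Smale's theorem, a simply connected cobordism of dimension at least 6, with simply connected ends and free relative homology, has a Morse function whose numbers of critical points are the relative Betti numbers ([Sm]; [K, Ch. VIII]). We may therefore take $f:N\to[0,1]$ to be a Morse function with exactly one critical point $p_i$ of each index $i=2,\dots,2n+1$. The even points lie below the level $\partial W'$ and the odd points above it.

Choose a gradient-like field $V$ on $X$, standard in Morse charts, such that:

(A) every orbit starting on the bottom outside $\operatorname{int}\Delta$ reaches $\partial W'$;

(B) every backward orbit starting in the disk $h^{-1}(\Delta)$ of the top reaches the bottom in $\operatorname{int}\Delta$.

Property (A) expresses the position of the even handles. To obtain (B), note that the points of the top whose backward orbits reach $\operatorname{int}\Delta$ form a nonempty open set. An isotopy of $\partial W$ carries $h^{-1}(\Delta)$ into this set. We insert that isotopy in the flow near the top.

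Both properties persist under small perturbations away from the zeros. By the Kupka–Smale theorem we may assume that the stable and unstable manifolds of the zeros are transverse and that there are only countably many periodic orbits. The index then increases strictly along every connecting orbit.

No connecting orbit goes from an odd point to an even one. Indeed, traced backwards from the even point, it would have to reach the bottom. By (A) it would do so in $\Delta$, and by (B) it would then return to $\Delta$ forever. Thus every connecting orbit goes from an earlier to a strictly later set in the list
$$\{p_2\},\ \{p_3,p_4\},\ \dots,\ \{p_{2n-1},p_{2n}\},\ \{p_{2n+1}\}.\tag{7}$$
By the rearrangement theorem [M, §4], we may change $f$ in the interior of $N$, keeping $V$, so that the sets (7) occupy $n+1$ successive levels.

**4.2. The arcs.** Let $\Sigma$ be the union of these levels with the critical points removed. Each punctured level is connected, since the indices lie between $2$ and $D-2$. Join each pair in (7) by a smooth embedded arc with interior in $\Sigma$, radial in the Morse charts at its ends. We can arrange that:

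(C) the orbit of an interior point of an arc tends to no zero in either direction, and meets no arc at any nonzero time.

Indeed, the stable and unstable manifolds and the periodic orbits meet $\Sigma$ in countably many submanifolds of codimension at least 2. The pairs of points joined by a nontrivial orbit segment form countably many submanifolds of codimension $D-1>2$ in $\Sigma\times\Sigma$.

In tubular coordinates $(0,1)\times\mathbf R^{D-2}$, replace each open arc by the graph of $s\mapsto\epsilon(s)(a+sb)$. Here $\epsilon>0$ decays fast enough at the ends to keep the closed arc smooth. Evaluation at one point, or at two distinct points, is a submersion in the variables consisting of these points and the parameters $a,b$. By Sard's theorem, (C) holds for almost all small parameters.

**4.3. The collision.** Let $J_1,\dots,J_{n+1}$ be the points and arcs corresponding to (7). There is a continuous map $\Psi:N\to N$, equal to the identity near $\partial N$, which collapses each $J_i$ to a point $q_i$ and is a diffeomorphism between the complements. Multiply $\Psi_*V$ by a positive function, equal to 1 near $\partial N$, which decays sufficiently fast at the $q_i$. We obtain a smooth field $V'$ on $X$ whose zeros are exactly the $q_i$.

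A connecting orbit of $V'$ comes from a piece of an orbit of $V$ which approaches $\bigcup J_i$ at both ends. An end reached in finite time is an interior point of an arc. At an infinite end the limit set is a connected invariant subset of $\bigcup J_i$, hence a zero of $V$. By (C) both ends are infinite. So the orbit goes from $q_i$ to $q_j$ with $i<j$, and $V'$ has no homoclinic cycles.

The function $f'=f\circ\Psi^{-1}$ is continuous. Off the $q_i$ it is smooth and satisfies $V'f'>0$. It remains to smooth it. Fix $\eta>0$ so small that the collar $f^{-1}([0,\eta]\cup[1-\eta,1])$ contains no critical points and is fixed by $\Psi$.

For $x\in N-\{q_i\}$ choose a function $f_x$ with $V'f_x>0$ off the $q_i$ and with $f_x(x)$ different from all the values $f'(q_i)$. Take $f'$ itself if possible, and otherwise add a small bump near $x$. Choose a smooth nondecreasing $\chi_x:[0,1]\to[0,1]$ which is the identity on $[0,\eta]\cup[1-\eta,1]$, is constant near each $f'(q_i)$, and has positive derivative at $f_x(x)$.

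Then $g_x=\chi_x\circ f_x$ is smooth and is constant near each $q_i$. Moreover $V'g_x\ge0$, with strict inequality on a neighborhood of $x$. Countably many of these neighborhoods, belonging to points $x_j$, cover $N-\{q_i\}$. Put $g=\sum\epsilon_jg_{x_j}$, where the $\epsilon_j>0$ have sum 1 and decrease fast enough for convergence in $C^\infty$.

We have $g=f$ near $\partial N$, $dg=0$ at the $q_i$, and $V'g>0$ elsewhere. So $dg$ defines a form in the class $\xi$ with $n+1$ critical points, and $V'$ is gradient-like for it. This proves Theorem 3.2. ∎

## §5. Proof of the Main Theorem

We return to the notation of §2. Let $f$ be a primitive of $\omega$ on the universal cover $\tilde X$, so that $f(gx)=f(x)+\xi(g)$. Write $\phi_t(x)=x\cdot t$ for the flow of $V$, both on $X$ and on $\tilde X$. The *action* of a piece of an orbit is the integral of $\omega$ over it.

**5.1. Bounded cocycles.** Fix a Riemannian metric on $X$ and lift it to $\tilde X$. We compute $H^*(X;E)$ using equivariant $K^r$-valued cochains defined on all sufficiently small singular simplices of $\tilde X$. The *support* of a cochain $c$ is the set of points each of whose neighborhoods contains a simplex $\sigma$ with $c(\sigma)\ne0$. It is closed and invariant, so we also view it in $X$.

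If $E$ has slope $\lambda$, we call $c$ *$C$-bounded* when
$$\|c(\sigma)\|\le C\exp(\lambda f(x))\tag{8}$$
for all sufficiently small $\sigma$ and all points $x$ of $\sigma$.

**Lemma.** *Let $u\in H^q(X;E)$, where $E$ has slope $\lambda$.*

*(a) There is a constant $C$ such that, for every compact $Z\subset X$ with $\dim Z<q$, the class $u$ has a $C$-bounded representative with support disjoint from $Z$.*

*(b) If $u$ vanishes on a neighborhood of a compact set $Z$, then for some $C$ it has a $C$-bounded representative with support disjoint from $Z$.*

*Proof.* Triangulate $X$ and represent $u$ by an equivariant oriented simplicial cocycle $\hat c$ on $\tilde X$. It vanishes on tuples with a repeated vertex. Let $\{U_a\}$ be an open cover of $X$, indexed by the vertices, with $U_a$ contained in the open star $\operatorname{St}(a)$. Choose $\delta>0$ and, for each $x$, a vertex $\nu(x)$ such that the ball $B(x,\delta)$ lies in $U_{\nu(x)}$. Lift $\nu$ equivariantly, so that each point lies in the star of its vertex.

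For a singular simplex $\sigma$ of diameter less than $\delta$, with vertices $x_0,\dots,x_q$, put
$$c(\sigma)=\hat c(\nu(x_0),\dots,\nu(x_q)).$$
This makes sense because $\sigma$ lies in every $\operatorname{St}(\nu(x_i))$. The straight-line homotopy from $\sigma$ to the affine simplex on the $\nu(x_i)$ is compatible with faces. Hence $c$ is a cocycle representing $u$.

There are finitely many orbits of simplices in the triangulation. So (1) implies (8), with a constant independent of $\{U_a\}$ and $\nu$.

For (a), choose relatively open sets $Z_a\subset Z\cap\operatorname{St}(a)$ which cover $Z$ with multiplicity at most $q$. Put $U_a=\operatorname{St}(a)-(Z-Z_a)$. If $z\in Z$ and $x\in B(z,\delta)$, then $z\in Z_{\nu(x)}$. So $\nu$ takes at most $q$ values on $B(z,\delta)$, and $c$ vanishes near $z$.

For (b), choose the triangulation and $\hat c$ so that $\hat c$ vanishes on a subcomplex which is a neighborhood of $Z$. Take $U_a=\operatorname{St}(a)$. ∎

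**5.2. Proposition.** *Let $u_0\cup\dots\cup u_k\neq0$, where the coefficient bundle of $u_j$ has slope $\kappa_j$. Suppose that all the sums $\mu_j=\kappa_0+\dots+\kappa_j$ are positive. For each $C$ there is a number $A$ with the following property. For any $C$-bounded representatives $c_j$ of the $u_j$ and any $T>0$, there is a point $x$ such that*
$$x\cdot jT\in\operatorname{supp}c_j\qquad(j=0,\dots,k)$$
*and the segment $x\cdot[0,(k+1)T]$ has action at most $A$.*

*Proof.* Fix a singular cycle $z$, with coefficients in the dual bundle, on which the product takes the value 1. It is a finite sum $\sum\ell_\sigma\otimes\sigma$, where the simplices $\sigma$ lie in a compact set $Q\subset\tilde X$ and the $\ell_\sigma$ are linear forms. Let $C_0$ bound their norms.

Put $t_j=(j-k-1)T$. Since each $\phi_t$ is equivariantly homotopic to the identity, the product is represented by
$$b=\phi_{t_0}^*c_0\cup\dots\cup\phi_{t_k}^*c_k.$$
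For any sufficiently fine iterated barycentric subdivision of $z$ we obtain
$$1=\sum_\sigma\sum_\tau\pm\,\ell_\sigma(b(\tau)),$$
where $\tau$ runs over the pieces of $\sigma$. By the ultrametric inequality some term has absolute value at least 1, however many terms there are. For the corresponding $\tau$, every factor of $b(\tau)$ is nonzero, and (8) gives
$$1\le C_0C^{k+1}\exp\Big(\sum_j\kappa_jf(y_j\cdot t_j)\Big)$$
for some points $y_j$ of $\tau$.

Let the mesh tend to zero. A subsequence of these simplices shrinks to a point $y\in Q$. Put $x_j=y\cdot t_j$ for $0\le j\le k+1$, so that $x_{k+1}=y$. Then $x_j\in\operatorname{supp}c_j$ for $j\le k$, and summation by parts gives
$$-\log(C_0C^{k+1})\le\sum_{j=0}^k\kappa_jf(x_j)=\mu_kf(y)-\sum_{j=0}^k\mu_j\big(f(x_{j+1})-f(x_j)\big).$$
All the differences on the right are nonnegative. Hence $x=x_0$ has the required property, with
$$A=\frac{\mu_k\max_Qf+\log(C_0C^{k+1})}{\min_j\mu_j}.\qquad∎$$

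**5.3. Limits of orbits.** A half-orbit of finite action tends to $S$, because $\omega(V)$ is uniformly continuous along it. Its limit set is connected and so lies in one component of $S$.

When the backward half-orbit of $x$ tends to $S\cap H_j$, write $\alpha(x)=j$. When the forward half-orbit does, write $\beta(x)=j$. Number the homoclinic classes so that $\alpha(x)\le\beta(x)$ whenever both are defined. This is possible because there are no directed cycles between distinct strongly connected components. Then
$$H_j=\{x:\ \alpha(x)=\beta(x)=j\}.\tag{9}$$

**Lemma.** *(a) Suppose that $x_i\to x$, $T_i\to\infty$ and $x_i\cdot T_i\to y$ in $X$, and that the segments $x_i\cdot[0,T_i]$ have action at most $A$. Then $\beta(x)$ and $\alpha(y)$ are defined, and $\beta(x)\le\alpha(y)$.*

*(b) The set $H_j(A)$ of points of $H_j$ whose full orbits have action at most $A$ is compact.*

*Proof.* (a) The two half-orbits in question have action at most $A$, so both numbers are defined. Fix open neighborhoods $O_j$ of the sets $S\cap H_j$ with disjoint closures. There is $\epsilon>0$ such that $w\cdot[-1,0]$ has action at least $\epsilon$ for all $w\in\bigcup\partial O_j$. We use induction on $\lfloor A/\epsilon\rfloor$.

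Let $a=\beta(x)$, and choose $s\ge0$ with $x\cdot[s,\infty)\subset O_a$. For large $i$, let $s_i\in(s,\infty]$ be the first time after $s$ at which the orbit of $x_i$ leaves $O_a$. Then $s_i\to\infty$. After passing to a subsequence, there are two cases.

If $T_i-s_i$ is bounded above, the backward orbit of $y$ eventually stays in $\overline{O_a}$. Thus $\alpha(y)=a$.

If $T_i-s_i\to\infty$, we may assume that $x_i\cdot s_i\to w\in\partial O_a$. The full orbit of $w$ has action at most $A$, and its backward half lies in $\overline{O_a}$. Thus $\alpha(w)=a$. The segments $x_i\cdot[s_i,T_i]$ have action at most $A-\epsilon$; in particular, this case cannot occur when $A<\epsilon$. By induction, $a\le\beta(w)\le\alpha(y)$.

(b) Let $x_i\in H_j(A)$ converge to $x$. The orbit of $x$ has action at most $A$. Choose $T_i\to\infty$ so that, along a subsequence, $x_i\cdot(\pm T_i)\to p_\pm\in S\cap H_j$. By (a),
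$$j=\beta(p_-)\le\alpha(x)\le\beta(x)\le\alpha(p_+)=j.$$
So $x\in H_j$ by (9). ∎

**5.4. End of the proof.** Replacing $(\xi,\omega,V)$ by $(-\xi,-\omega,-V)$ reverses the slopes and preserves the homoclinic classes. We may therefore assume that $\sum\lambda_i>0$. Reorder the factors so that $\lambda_1\ge\dots\ge\lambda_m$. Then all the sums $\lambda_1+\dots+\lambda_i$ are positive.

Suppose that one of the inequalities (3) fails. Let $r_1,\dots,r_k$ be the terms on its left side, so that $r_0=m-\sum_{j=1}^kr_j\ge1$. Divide $v_1,\dots,v_m$ into consecutive blocks of lengths $r_0,\dots,r_k$, and let $u_j$ be the product of the $j$-th block. These classes satisfy the hypotheses of Proposition 5.2.

We choose a constant $C$, the corresponding number $A$, and $C$-bounded representatives $c_0,\dots,c_k$ so that
$$\operatorname{supp}c_j\cap H_j(A)=\emptyset\qquad(j=1,\dots,k).\tag{10}$$
For $c_0$ we use Lemma 5.1 with $Z$ empty. For the others there are two cases.

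- If $r_j=\operatorname{cat}_X(\overline{H_j})$, then $u_j$ vanishes on a neighborhood of $\overline{H_j}$, by the usual cup-length argument. Lemma 5.1(b) provides the $c_j$ and $C$, and these determine $A$.
- If $r_j=1+\lfloor\dim H_j/d\rfloor$, then $\deg u_j>\dim H_j$. We first take $C$ from Lemma 5.1(a), and this determines $A$. We then apply that lemma to the compact sets $H_j(A)$.

Apply Proposition 5.2 to a sequence of times $T\to\infty$. Along a subsequence, the points $x\cdot jT$ converge in $X$ to points $w_j$, for $j=0,\dots,k+1$. By Lemma 5.3(a),
$$\beta(w_{j-1})\le\alpha(w_j)\qquad(j=1,\dots,k+1).\tag{11}$$
For $1\le j\le k$, the point $w_j$ lies in $\operatorname{supp}c_j$ and its full orbit has action at most $A$. Hence $w_j\notin H_j$, by (10).

We claim that $\beta(w_j)\ge j+1$ for $j=0,\dots,k$. This is clear for $j=0$. If it holds for $j-1$, then (11) gives $j\le\alpha(w_j)\le\beta(w_j)$. The equality $\beta(w_j)=j$ would put $w_j$ in $H_j$, by (9). This proves the claim.

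Thus $\beta(w_k)\ge k+1$, although there are only $k$ homoclinic classes. This contradiction proves Theorem 2.3. ∎
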